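# Exact Solutions for the Singularly Perturbed Riccati Equation by a Single Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nikolaev's existence and uniqueness theorem for solutions of $\hbar\partial_x f=af^2+bf+c$ with prescribed Gevrey asymptotics as $\hbar\to0$ in a halfplane. All the remainders of an asymptotic expansion are collected into one Banach algebra norm, in which the linear part of the equation has a small inverse. One application of the contraction principle then gives the solution together with all its Gevrey estimates.

**2020 MSC:** 34M60 (primary); 34E20, 40G10.

## 1. Introduction

This article concerns the *singularly perturbed Riccati equation*
$$\hbar\,\partial_x f=af^2+bf+c \tag{1}$$
in the complex domain. Its power series solutions in $\hbar$ usually diverge. Under suitable geometric and growth hypotheses, a theorem of Nikolaev [Nik23] attaches to such a series exactly one holomorphic solution which has it as Gevrey expansion along a closed halfplane of directions. Our aim is to prove this theorem as simply as possible.

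**Motivation.** Equation (1) governs the logarithmic derivatives of solutions of Schrödinger equations, so the theorem is a basic existence result of exact WKB analysis. Results of this kind have mostly been proved in the Borel plane. This is the approach of Dunster, Lutz and Schäfke [DLS93], Koike and Schäfke (see [Tak17, §3.1]), Nemes [Nem21], and recently [AMNO26]. The proof in [Nik23] also follows it. There, a nonlinear convolution equation is solved by successive approximations and a majorant series, and Nevanlinna's theorem is used in both directions.

**Setting and overview of main results.** Let $a_0,b_0,c_0$ be the leading terms of $a,b,c$ in $\hbar$, and put $D_0=b_0^2-4a_0c_0$. Here is a typical case of what we prove.

**Theorem 1.1.** *Suppose that $\int^x\sqrt{D_0}$ maps a domain $W$ conformally onto a horizontal strip. Let $a,b,c$ be polynomials in $\hbar$ whose coefficients are holomorphic and $O(\sqrt{D_0})$ on $W$, with $a_0$ nowhere zero. Then, near any point of $W$, each of the two formal solutions of (1) is the uniform Gevrey expansion of a unique holomorphic solution for $\hbar$ in a small disc $\{\operatorname{Re}(1/\hbar)>1/d\}$. That solution is its Borel sum.*

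The general statements are Theorem 5.1, which is the main theorem of [Nik23], and its consequence Theorem 5.6.

**Discussion and method.** The closest earlier work, and the simplest earlier argument we know, is Nikolaev's recent proof for nonlinear systems [Nik26, Theorem 2.1]. It covers a wider class of equations in normal form and avoids convolution equations. It first finds a bounded solution by a contraction in the supremum norm, using the integral operator (8) below. Most of the work lies in the asymptotics, which are established afterwards. For each order $n$, the equation is truncated, a second iteration is run on $n$ nested domains, its Taylor coefficients and its distance from the solution are estimated, and two ranges of $|\hbar|$ are treated separately.

We keep the integral operator and remove that whole second stage. The point is that the operator remains small in an algebra norm which already measures every remainder. This follows from a linear identity, formula (9), and Cauchy's estimate. No approximate solutions or preliminary bounds on the formal solution are needed. The algebra also makes it easy to treat unbounded leading-order solutions, which the theorem allows but the reduction to normal form in [Nik23] does not cover (see §6).

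The weights in our norm, and inequality (10), are due to Nagumo [Nag42]. They were applied to the coefficients of formal solutions by Canalis-Durand, Ramis, Schäfke and Sibuya [CRSS00]; we apply them to the remainders of actual functions. Summing factorially weighted seminorms into an algebra norm is familiar from Boutet de Monvel and Krée [BK67]. Writing an invariant subspace as a graph over an unperturbed eigenspace is a standard device of perturbation theory [Blo58]. Uniqueness comes, as in [Nik23], from the classical Watson–Nevanlinna uniqueness theorem.

## 2. Riccati Equations and Gevrey Asymptotics

**Background assumptions.** For $d>0$, put
$$S_d=\{\hbar : \operatorname{Re}(1/\hbar)>1/d\}.$$
The sets $e^{i\theta}S_d$ are the *Borel discs* in the direction $\theta$. We fix such a disc $S$ and a domain $X\subset\mathbb C$. The functions $a,b,c$ are holomorphic on $X\times S$ and have asymptotic expansions $\hat a,\hat b,\hat c\in\mathcal O(X)[[\hbar]]$. In [Nik23], $S$ is a sectorial domain of opening $\pi$. Such domains are there taken to contain a Borel disc, so we lose nothing by restricting to one.

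**Remainders.** Given a holomorphic function $g$ on $U\times S$ and a series $\hat g=\sum g_k\hbar^k\in\mathcal O(U)[[\hbar]]$, set
$$R_ng=\hbar^{-n}\Big(g-\sum_{k<n}g_k\hbar^k\Big),\qquad n\ge0.$$
We write $g\simeq\hat g$ *on* $U\times S$ if there are constants $C,M>0$ with
$$|R_ng|\le CM^nn!\quad\text{on }U\times S,\text{ for all }n\ge0. \tag{2}$$
Up to shrinking $S$, this is what [Nik23] calls uniform Gevrey asymptotics along the closed arc $[\theta-\frac\pi2,\theta+\frac\pi2]$.

## 3. Formal Perturbation Theory

Let $W\subset X$ be a domain on which $D_0$ has no zeros and a branch $\sqrt{D_0}$ is fixed. For a sign $\alpha=\pm1$, the *leading-order solution* is defined by
$$a_0f_0^2+b_0f_0+c_0=0,\qquad 2a_0f_0+b_0=\alpha\sqrt{D_0}. \tag{3}$$
Explicitly,
$$f_0=\frac{\alpha\sqrt{D_0}-b_0}{2a_0}=\frac{-2c_0}{\alpha\sqrt{D_0}+b_0}.$$
It exists precisely on the open set $W_*\subset W$ where at least one of these denominators is nonzero, and it is holomorphic there.

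For $k\ge1$, the coefficient of $\hbar^k$ in (1) expresses $(2a_0f_0+b_0)f_k$ through $f_0,\dots,f_{k-1}$ and $\partial_xf_{k-1}$. Hence there is exactly one *formal solution* $\hat f_\alpha\in\mathcal O(W_*)[[\hbar]]$ with leading term $f_0$. The same uniqueness holds on every open subset of $W_*$.

## 4. WKB Geometry

A *horizontal halfstrip* is a set
$$H=\{z:\operatorname{dist}(z,\mathbb R_+)<r\},\qquad r>0.$$
A domain $W$ as in §3 is a *WKB $(\theta,\alpha)$-halfstrip* if there is a holomorphic surjection $\psi:H\to W$ with
$$\sqrt{D_0(\psi(z))}\;\psi'(z)=\alpha e^{i\theta}. \tag{4}$$
This restates the definition in [Nik23, §4]. Indeed, $\psi(z)=\Phi^{-1}(z_1+\alpha e^{i\theta}z)$, where $\Phi=\int^x\sqrt{D_0}$ is the Liouville transformation and $z_1$ is a constant. The map $\psi$ is a local biholomorphism. It need not be injective, since closed trajectories are allowed.

## 5. Exact Perturbation Theory

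### 5.1. Existence and Uniqueness of Exact Solutions

**Theorem 5.1.** *Let $W\subset X$ be a WKB $(\theta,\alpha)$-halfstrip, and suppose that*
$$\frac{a}{\sqrt{D_0}}\simeq\frac{\hat a}{\sqrt{D_0}},\qquad \frac{b}{\sqrt{D_0}}\simeq\frac{\hat b}{\sqrt{D_0}},\qquad \frac{c}{\sqrt{D_0}}\simeq\frac{\hat c}{\sqrt{D_0}}\qquad\text{on }W\times S.$$
*Then for every domain $U_0\Subset W_*$ there is a Borel disc $S_0=e^{i\theta}S_d\subset S$ such that (1) has exactly one holomorphic solution $f$ with $f\simeq\hat f_\alpha$ on $U_0\times S_0$.*

In [Nik23, §5.1] one always has $W_*=W$. For $\alpha=-1$ it is assumed there that $a_0$ has no zeros, and for $\alpha=+1$ the leading-order solution is holomorphic by the labelling convention. Thus Theorem 5.1 includes the full statement given there.

#### 5.1.1. A Banach Algebra of Remainders

From now on a prime denotes $\partial_z$. Functions may take values in square matrices, in which case $|\cdot|$ is the operator norm.

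For an open set $V\subset\mathbb C$, put $\delta(z)=\min\{1,\operatorname{dist}(z,\partial V)\}$. Define
$$N_n(g)=\frac{d^n}{n!}\sup_{V\times S_d}\delta^n|R_ng|,\qquad \|g\|=\sum_{n=0}^\infty N_n(g). \tag{5}$$
Let $\mathcal B_d(V)$ be the space of holomorphic functions $g$ on $V\times S_d$ for which some series $\hat g$ with holomorphic coefficients makes $\|g\|$ finite. Since $R_ng=g_n+\hbar R_{n+1}g$, we then have
$$g_n=\lim_{\hbar\to0}R_ng. \tag{6}$$
In particular, $g$ determines $\hat g$. Three properties can be read off from (5).

* **(B1)** Shrinking $V$ or decreasing $d$ does not increase the norm.
* **(B2)** If $g$ satisfies (2) on $V\times S_d$, then $N_n(g)\le C(Md)^n$. So $g\in\mathcal B_d(V)$ once $d$ is small.
* **(B3)** If $g\in\mathcal B_d(V)$, then $|R_ng|\le\|g\|(d\delta)^{-n}n!$. So $g\simeq\hat g$ on $V_0\times S_d$ whenever $V_0\subset V$ has positive distance from $\partial V$.

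**Lemma 5.2.** *$\mathcal B_d(V)$ is a Banach algebra, and $g\mapsto\hat g$ is multiplicative.*

*Proof.* The remainders of $gh$ with respect to $\hat g\hat h$ are
$$R_n(gh)=\sum_{k<n}g_k\,R_{n-k}h+(R_ng)\,h.$$
By (6) and $k!\,(n-k)!\le n!$, this gives $N_n(gh)\le\sum_{k\le n}N_k(g)N_{n-k}(h)$. Hence $\|gh\|\le\|g\|\,\|h\|$.

For completeness, suppose $\sum_j\|g^{(j)}\|<\infty$. Then $g=\sum_jg^{(j)}$ and $g_n=\sum_jg^{(j)}_n$ converge locally uniformly, and $R_ng=\sum_jR_ng^{(j)}$. Therefore $\|g-\sum_{j\le J}g^{(j)}\|\le\sum_{j>J}\|g^{(j)}\|\to0$. ∎

#### 5.1.2. Equations on Horizontal Halfstrips

Let $H$ be a horizontal halfstrip. The following linear estimate is the heart of the proof.

**Lemma 5.3.** *Let $d\le\frac16$ and $g\in\mathcal B_d(H)$. Then the equation*
$$\hbar u'=u+\hbar g \tag{7}$$
*is solved by*
$$u=Kg:=-\int_0^\infty e^{-t/\hbar}g(z+t,\hbar)\,\mathrm dt. \tag{8}$$
*This solution belongs to $\mathcal B_d(H)$, has leading term $u_0=0$, and satisfies $\|u\|\le4d\,\|g\|$.*

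*Proof.* Since $|e^{-t/\hbar}|\le e^{-t/d}$ on $S_d$, the function $u$ is holomorphic and $N_0(u)\le d\,N_0(g)$. To obtain (7), differentiate
$$u(z+s,\hbar)=-e^{s/\hbar}\int_s^\infty e^{-t/\hbar}g(z+t,\hbar)\,\mathrm dt$$
at $s=0$.

Define $\hat u$ by $u_0=0$ and $u_{n+1}=u_n'-g_n$. Equation (7) says that $u=\hbar(u'-g)$, so
$$R_{n+1}u=(R_nu)'-R_ng. \tag{9}$$
Every holomorphic function $v$ on $H$ satisfies Nagumo's inequality
$$\sup\delta^{n+1}|v'|\le e(n+1)\sup\delta^n|v|. \tag{10}$$
This is Cauchy's estimate on the open disc of radius $\delta(z)/(n+1)$ about $z$. On that disc $\delta\ge\frac n{n+1}\delta(z)$, and hence $\delta^{-n}\le e\,\delta(z)^{-n}$.

From (9), (10) and $\delta\le1$ we get
$$N_{n+1}(u)\le ed\,N_n(u)+d\,N_n(g).$$
So every partial sum $\sigma$ of $\sum N_n(u)$ is finite and satisfies $\sigma\le ed\,\sigma+2d\,\|g\|$. As $ed<\frac12$, it follows that $\sigma\le4d\,\|g\|$. ∎

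**Lemma 5.4.** *Let $G(Y)$ be a finite sum of products whose factors are either $Y$ or fixed elements of $\mathcal B_{d_1}(H)$. For all sufficiently small $d$, the equation*
$$\hbar Y'=Y+\hbar\,G(Y) \tag{11}$$
*has a solution $Y\in\mathcal B_d(H)$ with $Y_0=0$ and $\|Y\|=O(d)$.*

*Proof.* By Lemma 5.2 and (B1), there is a constant $L$, independent of $d\le d_1$, such that $G$ is bounded by $L$ and $L$-Lipschitz on the closed unit ball of $\mathcal B_d(H)$. If $d\le\frac16$ and $4Ld<1$, Lemma 5.3 shows that $Y\mapsto KG(Y)$ is a contraction of this ball. Its fixed point solves (11), has $Y_0=0$, and has norm at most $4Ld$. ∎

#### 5.1.3. Proof of Theorem 5.1

**Uniqueness.** For each fixed $x$, the difference of two such solutions is Gevrey asymptotic to zero on a Borel disc. It vanishes by Lemma A.1.

**Step 1: The Liouville transformation.** Since $\psi$ is open and surjective and $\overline{U_0}$ is compact, we can choose open sets
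$$V_0\Subset V\Subset\psi^{-1}(W_*)\qquad\text{with}\qquad U_0\subset\psi(V_0).$$
Divide (1) by $\alpha\sqrt{D_0}$ and substitute $(\psi(z),e^{i\theta}\hbar)$ for $(x,\hbar)$. We keep the same letters for the new coefficients and the new unknown. By (4), the equation becomes
$$\hbar f'=af^2+bf+c,\qquad b_0^2-4a_0c_0=1, \tag{12}$$
where $a,b,c$ have uniform Gevrey expansions on $H$. The leading-order solution is bounded on $V$ and satisfies $2a_0f_0+b_0=1$. Narrow $H$ slightly, keeping $V\subset H$. Then $a_0',b_0',c_0'$ are bounded on $H$ by Cauchy's estimate.

**Step 2: An invariant line.** Put
$$\Lambda=\begin{pmatrix}\frac{1+b}2&c\\-a&\frac{1-b}2\end{pmatrix}=Q+\hbar B,\qquad P=I-Q,$$
where $Q$ is the leading term of $\Lambda$. For a column $w=(p,q)^{\mathsf T}$ with $q\ne0$ and $f=p/q$, we have
$$\det(\hbar w'-\Lambda w,\;w)=q^2\,(\hbar f'-af^2-bf-c). \tag{13}$$
So we look for a line preserved by $\hbar\partial_z-\Lambda$.

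By (12), $Q$ has trace $1$ and determinant $0$. Thus $P$ and $Q$ are complementary projectors of rank one. For a $2\times2$ matrix function $Y$, set
$$\Pi=P+QYP,\qquad G(Y)=(I-\Pi)\,(B-P'-Q'YP-QYP')\,\Pi.$$
From $PQ=QP=0$ we get
$$P\Pi=P,\qquad \Pi P=\Pi,\qquad (I-\Pi)Q=Q,\qquad Q(I-\Pi)=I-\Pi.$$
Hence $\Pi$ is a projector of rank one, $G(Y)=QG(Y)P$, and
$$\begin{aligned}(I-\Pi)(\hbar\Pi'-\Lambda)\Pi&=(I-\Pi)(\hbar QY'P-Q)\Pi-\hbar G(Y)\\&=Q\big(\hbar Y'-Y-\hbar G(Y)\big)P.\end{aligned} \tag{14}$$

The matrices $P,Q,P',Q'$ are bounded on $H$ and independent of $\hbar$. The matrix $B$ satisfies (2), because $R_nB=R_{n+1}\Lambda$ and $(n+1)!\le2^nn!$. By (B2), Lemma 5.4 applies to $G$. Let $Y$ be the solution it provides, so that (14) vanishes.

**Step 3: The exact solution.** On $V$, put $v=(f_0,1)^{\mathsf T}$. The leading-order equations give $Qv=0$. Define
$$w=\begin{pmatrix}p\\q\end{pmatrix}=\Pi v=v+QYv.$$
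Since $v$ is bounded, $p$ and $q$ belong to $\mathcal B_d(V)$. Their leading terms are $f_0$ and $1$, and $\|q-1\|=O(d)$. Fix $d$ so small that $\|q-1\|<1$. Then $q$ is invertible in $\mathcal B_d(V)$, so $f=p/q$ belongs to $\mathcal B_d(V)$ and has leading term $f_0$.

Differentiating $w=\Pi w$ gives
$$(I-\Pi)(\hbar w'-\Lambda w)=(I-\Pi)(\hbar\Pi'-\Lambda)\Pi w=0.$$
So $\hbar w'-\Lambda w$ and $w$ both lie in the line $\operatorname{im}\Pi$. By (13), $f$ solves (12).

Expansions can be multiplied by Lemma 5.2 and differentiated by Cauchy's estimate. Therefore $\hat f$ solves (12) formally, and by §3 it is the pullback of $\hat f_\alpha$. By (B3), $f\simeq\hat f$ on $V_0\times S_d$.

Finally, suppose $z,\tilde z\in V_0$ have the same image under $\psi$. Then $f(z,\cdot)$ and $f(\tilde z,\cdot)$ have the same Gevrey expansion, so they agree by Lemma A.1. Hence $f$ descends to a holomorphic function on $\psi(V_0)\times S_d$. Undoing the rotation of $\hbar$ gives the required solution on $U_0\times e^{i\theta}S_d$. ∎

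**Remark 5.5.** If $f_0$ is holomorphic and bounded on all of $W$, we may take $V=H$ in Step 3. The asymptotics are then uniform on every thinner halfstrip, by (B3). In this case the matrices can also be avoided: after narrowing $H$, the substitution $f=f_0+\hbar(f_1+Y)$ of [Nik23] turns (12) into a scalar equation covered by Lemma 5.4.

### 5.2. Borel Summability

No Borel transform has been used so far. To identify the solution as a Borel sum, we quote the following classical result [Nev18, Sok80].

**Nevanlinna's Theorem.** *Given $C,M,d>0$, there are $\epsilon,A>0$ and $\kappa\ge1/d$ with the following property. Let $g$ be holomorphic on $S_d$, with $|R_ng|\le CM^nn!$ for all $n$. Then $\sum g_{n+1}\xi^n/n!$ converges for $|\xi|<\epsilon$ and continues to a holomorphic function $\phi$ on $\{\operatorname{dist}(\xi,\mathbb R_+)<\epsilon\}$ with $|\phi|\le Ae^{\kappa|\xi|}$. Moreover, $g=g_0+\int_0^\infty e^{-\xi/\hbar}\phi(\xi)\,\mathrm d\xi$ for $\operatorname{Re}(1/\hbar)>\kappa$.*

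**Theorem 5.6.** *In the setting of Theorem 5.1, $\hat f_\alpha=\sum f_n\hbar^n$ is Borel summable in the direction $\theta$, uniformly on $U_0$, with sum $f$. That is, for some $\epsilon>0$ the series $\sum f_{n+1}(x)\xi^n/n!$ extends to a holomorphic function $\phi$ on $U_0\times\{\operatorname{dist}(\xi,e^{i\theta}\mathbb R_+)<\epsilon\}$ with a uniform exponential bound. After $S_0$ is shrunk if necessary,*
$$f(x,\hbar)=f_0(x)+\int_{e^{i\theta}\mathbb R_+}e^{-\xi/\hbar}\phi(x,\xi)\,\mathrm d\xi,$$
*and the integral converges uniformly on $U_0\times S_0$.*

*Proof.* Rotate to $\theta=0$ and apply Nevanlinna's Theorem to each $f(x,\cdot)$. The constants do not depend on $x$. The Taylor coefficients of $\phi$ at $\xi=0$ are holomorphic in $x$, and the uniform bound makes the successive re-expansions of $\phi$ along the ray converge uniformly in $x$. Hence $\phi$ is jointly holomorphic. ∎

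## 6. An Example with Unbounded Leading Order

The hypotheses of Theorem 5.1 do not force $f_0$ to be bounded on $W$. Consider
$$\hbar\,\partial_xf=e^xf^2+(1+\hbar^2)f,$$
with $\sqrt{D_0}=1$, $\theta=0$, $\alpha=-1$ and $W=\{\operatorname{dist}(x,\mathbb R_-)<1\}$. The coefficients are bounded on $W$ and $a_0$ has no zeros. The exact solution is
$$f=-(1+\hbar+\hbar^2)e^{-x},$$
so $f_0,f_1,f_2$ are all unbounded.

The boundedness assertion in the lemma on leading-order solutions in [Nik23, §3.1] therefore fails here. The scalar substitution of Remark 5.5 produces an unbounded inhomogeneous term, with leading part $-f_2$. The projectors $P$ and $Q$, on the other hand, are always bounded under the hypotheses of the theorem. This is why Step 2 uses them, and why $f_0$ enters the construction only after restriction to $V$.

## Appendix A. Uniqueness on a Borel Disc

For completeness we recall the classical argument; compare [Tit39, §5.8].

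**Lemma A.1.** *If $g$ is holomorphic on $S_d$ and $|g(\hbar)|\le CM^nn!\,|\hbar|^n$ for all $n\ge0$, then $g=0$.*

*Proof.* Put $\mu=1/(eM)$. Taking $n=\lfloor\mu/|\hbar|\rfloor$ and using $n!\le n^n$ gives $|g(\hbar)|\le eC\,e^{-\mu/|\hbar|}$. Hence $\gamma(\lambda)=g\big(1/(\lambda+2/d)\big)$ satisfies $|\gamma(\lambda)|\le eC\,e^{-\mu|\lambda|}$ for $\operatorname{Re}\lambda\ge0$.

For $T>\mu$, the function $e^{T\lambda}\gamma(\lambda)$ has exponential type and is bounded by $eC$ on the two rays $\arg\lambda=\pm\arccos(\mu/T)$. These rays enclose an angle smaller than $\pi$, so the same bound holds between them by the Phragmén–Lindelöf principle. Letting $T\to\infty$ shows that $\gamma$ vanishes on the positive real axis, and hence everywhere. ∎

## References

[AMNO26] M. Alameddine, O. Marchal, N. Nikolaev, and N. Orantin, *The WKB Riemann–Hilbert problem for the Painlevé I system*, arXiv:2610.20123.

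[BK67] L. Boutet de Monvel and P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier **17** (1967), 295–323.

[Blo58] C. Bloch, *Sur la théorie des perturbations des états liés*, Nuclear Phys. **6** (1958), 329–347.

[CRSS00] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, and Y. Sibuya, *Gevrey solutions of singularly perturbed differential equations*, J. Reine Angew. Math. **518** (2000), 95–129.

[DLS93] T. M. Dunster, D. A. Lutz, and R. Schäfke, *Convergent Liouville–Green expansions for second-order linear differential equations, with an application to Bessel functions*, Proc. Roy. Soc. London Ser. A **440** (1993), 37–54.

[Nag42] M. Nagumo, *Über das Anfangswertproblem partieller Differentialgleichungen*, Japan. J. Math. **18** (1942), 41–47.

[Nem21] G. Nemes, *On the Borel summability of WKB solutions of certain Schrödinger-type differential equations*, J. Approx. Theory **265** (2021), 105562.

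[Nev18] F. Nevanlinna, *Zur Theorie der asymptotischen Potenzreihen*, Ann. Acad. Sci. Fenn. Ser. A, 1918.

[Nik23] N. Nikolaev, *Exact solutions for the singularly perturbed Riccati equation and exact WKB analysis*, Nagoya Math. J. **250** (2023), 434–469. Our references are to arXiv:2008.06492, version dated 21 November 2021.

[Nik26] N. Nikolaev, *Borel summability for nonlinear differential systems on characteristic domains*, arXiv:2201.04526, version dated 4 November 2026.

[Sok80] A. D. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. **21** (1980), 261–263.

[Tak17] Y. Takei, *WKB analysis and Stokes geometry of differential equations*, in *Analytic, Algebraic and Geometric Aspects of Differential Equations*, Springer, 2017, 263–304.

[Tit39] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.
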